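\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Co-c.e.\ ANRs in computable metric spaces]{Co-c.e.\ absolute neighbourhood retracts in computable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a co-computably enumerable compact absolute neighbourhood retract (ANR) is computable. For finite simplicial complexes this is governed by the $\eps$-surjection property of Amir and Hoyrup. We prove that this property suffices for every pair of compact ANRs that satisfies a local condition on loops, and that it characterizes strong computable type among such pairs. In particular, every finite-dimensional locally homogeneous compact ANR has computable type. We show that the condition on loops cannot be omitted. We also construct a compact absolute retract which has strong computable type but is not minimal for any topological invariant, which answers a question of Amir and Hoyrup.
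\end{abstract}

\maketitle

\section{Introduction}\label{introd}

A compact subset of a computable metric space is \emph{co-computably enumerable (co-c.e.)} if an algorithm can list rational balls which exhaust its complement. It is \emph{computable} if, in addition, an algorithm can list the rational balls which meet it. The second requirement is a real one, even for segments of the line. Nevertheless, the topology of $S$ can force the implication
\begin{equation}\label{impl}
S\text{ co-c.e.}\ \Longrightarrow\ S\text{ computable}.
\end{equation}
Miller \cite{Mi} proved it in Euclidean spaces, and Iljazovi\'c \cite{I11} in all locally computable metric spaces, when $S$ is a sphere, or a cell whose boundary sphere is also co-c.e. This was extended to compact manifolds with boundary in \cite{I13,IS}. A pair $(S,T)$ for which such a theorem holds, with $T$ in the role of the boundary, is said to have \emph{computable type}. It has \emph{strong computable type} if the theorem holds relative to every oracle.

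The closest earlier results are due to Amir and Hoyrup. A pair $(S,T)$ has the \emph{$\eps$-surjection property} if every continuous map $S\to S$ which fixes $T$ pointwise and moves points by less than $\eps$ is onto. They proved the following.
\begin{enumerate}[(i)]
\item If $S$ is a finite simplicial complex and $T$ is a nowhere dense subcomplex, then $(S,T)$ has computable type if and only if it has the $\eps$-surjection property for some $\eps>0$ \cite{AH1}.
\item For arbitrary compact pairs, a variant of this property is necessary for strong computable type, and it is sufficient relative to some oracle which depends on the pair \cite{AH2}.
\item A pair which is minimal for a $\Sigma^0_2$ topological invariant has strong computable type. Whether the converse holds was left open \cite{AH2}.
\end{enumerate}

Here we pass from polyhedra to compact ANRs, of finite or infinite dimension, without any oracle. We call a pair \emph{tame} if, roughly, outside finitely many pieces of surface there is a dense set of points around which small loops cannot wind. Cells, manifolds and the pairs in (i) are tame. So is every pair in which Euclidean points of dimension other than $2$ are dense outside $T$, provided $T$ is nowhere dense. We prove the following.
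\begin{enumerate}[(1)]
\item If $(S,T)$ is a tame pair of co-c.e.\ compact ANRs in a locally computable metric space, and it has the $\eps$-surjection property for some $\eps>0$, then $S$ is computable (Theorem~\ref{main}). Among tame pairs of compact ANRs, this property is equivalent to strong computable type (Theorem~\ref{char}).
\item Every finite-dimensional locally homogeneous compact ANR has strong computable type (Corollary~\ref{cor-hom}).
\item Without tameness, (1) is false (Theorem~\ref{ex1}). Thus (i) does not extend to all ANRs.
\item The converse of (iii) is false, even for an absolute retract with $T=\emptyset$ (Theorem~\ref{ex2}).
\end{enumerate}
Statement (1) contains the results on spheres, cells and manifolds, and the positive half of (i). By (4), our results reach spaces to which (iii) cannot be applied, whatever invariant is chosen.

The algorithm of \cite{AH1} searches for non-surjective maps into a standard model of the complex. An ANR comes with no effective model, so we use a different certificate: an essential map into a simply connected finite complex. Such maps can be recognized by an algorithm of Filakovsk\'y and Vok\v{r}\'inek \cite{FV}, which was used in \cite{AH3} to decide computable type for simplicial complexes. Section~\ref{sect-top} shows that there are enough certificates. Section~\ref{sect-comp} turns them into an algorithm, and Section~\ref{sect-ex} contains the two examples.

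\section{Preliminaries}\label{prelim}

Let $(X,d,\alpha)$ be a computable metric space: $\alpha$ is a dense sequence and the numbers $d(\alpha_i,\alpha_j)$ are uniformly computable. A \textbf{rational ball} has centre some $\alpha_i$ and positive rational radius. Let $(I_i)$ be an effective list of the open rational balls, and let $\widehat I_i$ be the corresponding closed balls.

A closed set $S$ is \textbf{c.e.} if $\{i\mid S\cap I_i\ne\emptyset\}$ is c.e. It is \textbf{co-c.e.} if its complement is the union of a c.e.\ family of rational balls. A compact set is \textbf{semicomputable} if its finite covers by rational balls form a c.e.\ set, and \textbf{computable} if it is semicomputable and c.e. Semicomputable sets are co-c.e.

The space is \textbf{locally computable} if every compact set $S$ lies in a computable compact set $K$. In such a space a compact co-c.e.\ set $S$ is semicomputable. Indeed, an open set $V$ contains $S$ if and only if $V$ and finitely many of the balls listed for $X\setminus S$ cover $K$.

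Let $Q=[0,1]^{\mathbb N}$ be the Hilbert cube, with the metric $\sum_i2^{-i}|x_i-y_i|$ and its usual computable structure. Its balls are convex, and its semicomputable sets are its co-c.e.\ sets. Inclusion of a semicomputable set in an effectively open set is semidecidable, uniformly in both. A \textbf{rational polyhedron} in $Q$ is a finite union of rational cubes in some $[0,1]^N\times\{0\}$, with a fixed rational triangulation.

A compact pair $(S,T)$, where $T\subseteq S$ may be empty, has \textbf{computable type} if $S'$ is computable whenever $(S',T')$ is a homeomorphic copy of $(S,T)$ in a computable metric space and $S'$, $T'$ are semicomputable. It has \textbf{strong computable type} if this holds relative to every oracle. We identify $S$ with $(S,\emptyset)$. Having the $\eps$-surjection property for some $\eps>0$ is a topological property, by uniform continuity.

\begin{thm}[{\cite[Sections 3--5]{AH2}}]\label{AH}\hfill
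\begin{enumerate}[\rm(1)]
\item In the definitions of computable type and strong computable type it is enough to consider copies in $Q$.
\item A pair with strong computable type has the $\eps$-surjection property for some $\eps>0$.\qed
\end{enumerate}
\end{thm}

All maps are continuous, and homology is singular with integer coefficients. A map is \textbf{essential} if it is not homotopic to a constant. We write $O\setminus x$ for $O\setminus\{x\}$. An \textbf{ANR pair} is a pair $T\subseteq S$ of compact metric ANRs. We use the following standard facts \cite{Bo,MS}.
\begin{enumerate}[({A}1)]
\item Open subsets and finite products of ANRs are ANRs. So is the union of two compact ANRs whose intersection is an ANR. ANRs are locally contractible, and a finite-dimensional locally contractible compact metric space is an ANR. A contractible ANR is an absolute retract (AR).
\item Let $C$ be closed in a metric space $Z$, and let $O$ be an ANR. Every map $C\to O$ extends to a neighbourhood of $C$. If it is homotopic to a map which extends over $Z$, then it extends over $Z$.
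\item Every map from a compact metric space to an ANR is homotopic to one which factors through a finite simplicial complex.
\item Sufficiently close maps into a compact ANR are joined by a homotopy whose tracks are as small as we wish.
\end{enumerate}

Theorem A of \cite{FV} gives an algorithm which decides whether two simplicial maps from a finite complex to a simply connected finite complex are homotopic as pointed maps. We need this consequence.

\begin{prop}\label{FV}
The set of essential simplicial maps $P\to K$, where $P$ and $K$ are nonempty finite complexes and every component of $K$ is simply connected, is c.e.
\end{prop}
\begin{proof}
The condition on $K$ is c.e., since the finite presentations of the trivial group form a c.e.\ set. A map whose image meets two components is essential. For a map into one component, free and pointed null-homotopy are equivalent, and the algorithm of \cite{FV} applies.
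\end{proof}

\section{Stable points and essential polyhedra}\label{sect-top}

Consider first a disk $S$ with a circle $P$ drawn in it, and a small ball $I$ disjoint from $P$. If $I$ misses $S$, then $P$ contracts in $S\setminus I$. If $I$ meets the region enclosed by $P$, then some map $S\setminus I\to S^1$ is essential on $P$. Such a map certifies that $I$ meets $S$. We want to replace $P$ by a suitable polyhedron and $S^1$ by a complex to which Proposition~\ref{FV} applies. The only obstacle is the fundamental group created by removing a point.

A point $x$ of a metric space is \textbf{1-LCC} (locally 1-coconnected) if every neighbourhood $O$ of $x$ contains a neighbourhood $V$ of $x$ such that each loop in $V\setminus x$ is null-homotopic in $O\setminus x$. A point with a neighbourhood homeomorphic to $\mathbb R^n$ is 1-LCC exactly when $n\ne2$.

A compact pair $(S,T)$ is \textbf{tame} if for each $\eta>0$ there are finitely many (possibly no) open sets $F_1,\dots,F_m\subseteq S\setminus T$ such that
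\begin{enumerate}[(i)]
\item each $F_j$ is a connected $2$-manifold without boundary, and $\diam F_j<\eta$;
\item the sets $F_j$ and the 1-LCC points of $S\setminus T$ together form a dense subset of $S$.
\end{enumerate}
This is a topological property, and it implies that $T$ is nowhere dense.

\begin{lem}\label{tame}
Let $(S,T)$ be an ANR pair with $T$ nowhere dense.
\begin{enumerate}[\rm(1)]
\item If $(S,T)$ is a finite CW pair in which every open $2$-cell is either open or nowhere dense in $S$, then it is tame. This includes all finite simplicial pairs with $T$ nowhere dense.
\item If $S$ is a manifold with boundary $T$, then $(S,T)$ is tame.
\item The pair $(S\times S^3,T\times S^3)$ is tame.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $V\subseteq S\setminus T$ be open and nonempty, and let $e$ be an open cell of largest dimension meeting $V$. Then $V\cap e$ is open in $S$. So either its points are 1-LCC, or $e$ is a $2$-cell which is open in $S$, and hence misses $T$. For each of the finitely many $2$-cells of the latter kind, triangulate its characteristic disk finely and take the images of the open triangles as sets $F_j$.

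(2) In dimension $2$ triangulate and use (1). Otherwise all interior points are 1-LCC.

(3) Every point $(x,y)$ is 1-LCC. Indeed, let $W$ be an open $3$-ball around $y$, let $O$ be a neighbourhood of $x$, and let $V$ be a neighbourhood of $x$ which contracts in $O$. Given a loop $(\beta_1,\beta_2)$ in $(V\times W)\setminus(x,y)$, perturb $\beta_2$ off $y$, contract it in $W\setminus y$, and then contract $\beta_1$ in $O$.
\end{proof}

\begin{lem}\label{lcc}
Let $x$ be a 1-LCC point and $O$ an open neighbourhood of $x$. A loop in $O\setminus x$ which is null-homotopic in $O$ is null-homotopic in $O\setminus x$.
\end{lem}
\begin{proof}
Let $f:B^2\to O$ extend the loop, and take $V$ as in the definition. Choose a compact PL surface $N$ in the open disk with $f^{-1}(x)\subseteq\Int N$ and $f(N)\subseteq V$. Among the disks bounded by the boundary circles of $N$, the maximal ones are disjoint and cover $N$. Their boundaries are mapped into $V\setminus x$. So $f$ can be redefined inside each of them to take values in $O\setminus x$.
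\end{proof}

A point $x$ of a compact metric space $M$ is \textbf{$\delta$-stable} if it lies in the image of every map $M\to M$ which moves points by less than $\delta$. The next lemma lets us replace a pair by a single space. We identify $[0,1]\times Q$ with $Q$, and write $\pi:[0,1]\times Q\to Q$ for the projection.

\begin{lem}\label{cyl}
Let $(S,T)$ be an ANR pair in $Q$ with the $\eps$-surjection property. Then
\[
M=(\{0\}\times S)\cup([0,1]\times T)
\]
is a compact ANR, and there is $\delta>0$ such that $(0,x)$ is $\delta$-stable in $M$ for all $x\in S\setminus T$.
\end{lem}
\begin{proof}
The first claim follows from (A1). Let $\rho$ retract a neighbourhood of $T$ in $Q$ onto $T$. Suppose $f:M\to M$ moves points by less than $\delta$ and omits $(0,x)$, where $x\in S\setminus T$. Then $\pi f$ omits $x$. If $\delta$ is small enough, independently of $f$ and $x$, then $\pi f(1,z)\in T$ for $z\in T$, and
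\[
F(t,z)=\begin{cases}\pi f(2t,z),&t\le 1/2,\\
\rho\bigl((2-2t)\,\pi f(1,z)+(2t-1)z\bigr),&t\ge 1/2,\end{cases}
\]
defines a map $F:M\to S\setminus x$ with $d(F(t,z),z)<\eps$. Note that $F(1,z)=z$ for $z\in T$.

By (A2), extend $F$ to a neighbourhood of $M$ in $[0,1]\times S$ on which the same inequality holds. This neighbourhood contains $[0,1]\times V$ for some open $V\supseteq T$. Take $\lambda:S\to[0,1]$ equal to $1$ on $T$ and to $0$ outside $V$. The map $z\mapsto F(\lambda(z),z)$ fixes $T$, moves points by less than $\eps$ and omits $x$. This is a contradiction.
\end{proof}

We come to the main topological step. The point is that one polyhedron $P$ serves for all sets $I$ below, however small they are.

\begin{prop}\label{local}
Let $M\subseteq Q$ be a compact ANR, let $\delta>0$, and let $b$ be a non-isolated point of $M$. There are an open rational ball $U\ni b$, a set $D$ which is the intersection of $M$ with a closed rational ball, a finite union $R$ of closed rational balls disjoint from $U$, and a nonempty rational polyhedron $P\subseteq R$, such that $Z=D\cup R$ has the following properties.
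\begin{enumerate}[\rm(1)]
\item The inclusion $P\to Z$ is null-homotopic.
\item If an open set $I\subseteq U$ contains a $\delta$-stable 1-LCC point of $M$, then there are a finite complex $K$ with simply connected components and a map $Z\setminus I\to K$ which is essential on $P$.
\item Let $F\subseteq U\cap M$ be a connected $2$-manifold which is open in $M$ and contains a $\delta$-stable point. Then there are a finite complex $K$ and an essential map $u:P\to K$ which extends over $Z\setminus I$ for every open set $I\subseteq U$ meeting $F$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $r$ retract an open neighbourhood of $M$ in $Q$ onto $M$. By local contractibility, choose neighbourhoods
\[
O_0\subseteq D\subseteq O_1\subseteq O_2
\]
of $b$ in $M$ such that the $O_k$ are open, $D$ has the required form, $\diam O_2<\delta$, the set $O_1$ contracts in $O_2$, and $O_0$ contracts in $D$. The component of $b$ is not a single point, because $M$ is locally connected. So we can choose a rational ball $U=B(a,\eta)$ containing $b$ such that $M\cap B(a,3\eta)\subseteq O_0$ and the set
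\[
C=\{z\in M\mid d(z,a)=2\eta\}
\]
is nonempty.

Let $A=\{z\in Q\mid\eta<d(z,a)<3\eta\}$. Choose $R\subseteq A\cap r^{-1}(A)$ with $C\subseteq\Int R$. Then
\begin{equation}\label{rR}
r(R)\subseteq O_0\setminus U.
\end{equation}
The points $z$ for which the segment $[z,r(z)]$ lies in $\Int R$ form an open neighbourhood $R'$ of $C$. Let $p:Q\to[0,1]^N\times\{0\}$ be the projection, with $N$ so large that $[z,p(z)]\subseteq R'$ for all $z\in C$. Choose a rational polyhedron $P$ with $p(C)\subseteq P\subseteq R'$.

(1) The inclusion of $P$ is linearly homotopic in $R$ to $r|_P$. The latter takes values in $O_0$, which contracts in $D$.

Before proving (2) and (3), we show that
\begin{equation}\label{ess}
r|_P:P\to O_2\setminus x\ \text{ is essential for each $\delta$-stable }x\in U\cap M.
\end{equation}
Suppose it is not. By (\ref{rR}), the maps $z\mapsto r((1-t)z+tp(z))$ give a homotopy in $O_2\setminus x$ from the inclusion of $C$ to $rp|_C$. So this inclusion is null-homotopic. By (A2) it extends to a map
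\[
\{z\in M\mid d(z,a)\le2\eta\}\to O_2\setminus x.
\]
Extend this map by the identity to all of $M$. The result omits $x$ and moves points by at most $\diam O_2<\delta$, a contradiction.

(2) Let $x\in I$ be such a point. By (\ref{rR}), $r$ maps $Z\setminus I$ into $O_1\setminus x$. By (A3) this map is homotopic to a composite
\[
Z\setminus I\xrightarrow{\ \varphi\ }W\xrightarrow{\ \psi\ }O_1\setminus x
\]
with $W$ a finite complex. Form $K$ by attaching to each component of $W$ the cone over its $1$-skeleton. The components of $K$ are simply connected. Every loop in $O_1\setminus x$ contracts in $O_2$, hence in $O_2\setminus x$ by Lemma~\ref{lcc}. Therefore $\psi$ extends over the cones to a map $\overline\psi:K\to O_2\setminus x$. The composite $\overline\psi\varphi|_P$ is homotopic to $r|_P$, so it is essential by (\ref{ess}). Hence $\varphi|_P$ is essential as a map into $K$.

(3) Let $x_0\in F$ be $\delta$-stable, and let $\Delta\subseteq F$ be a closed coordinate disk centred at $x_0$. Put $Y=D\setminus\Int\Delta$. Radial projection in $\Delta$ gives a retraction $\rho:D\setminus x_0\to Y$. By (A3), the inclusion $Y\to O_2\setminus x_0$ factors up to homotopy through a map $\varphi:Y\to K$ into a finite complex. By (\ref{rR}) and (\ref{ess}), the map $u=\varphi r|_P$ is defined and essential.

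Now let $x\in I\cap F$. As $F$ is a connected manifold, some homeomorphism $h$ of $M$, supported in a compact subset of $F$, takes $x$ to $x_0$. Since $r(Z\setminus I)\subseteq D\setminus x$, the map $\varphi\rho hr$ is defined on $Z\setminus I$. It equals $u$ on $P$, because $r(P)$ misses $U$.
\end{proof}

We end this section with a homological source of the $\eps$-surjection property; compare the unions of cycles in \cite{AH3}. Call a compact metric space $S$ \textbf{locally cyclic} if every point has an open neighbourhood $V$ such that
\begin{equation}\label{cyc}
H_*(S,S\setminus V)\to H_*(S,S\setminus x)\quad\text{is nonzero}
\end{equation}
for all $x$ in a dense subset of $V$.

\begin{lem}\label{cyc-surj}
A locally cyclic compact ANR $S$ has the $\eps$-surjection property for some $\eps>0$.
\end{lem}
\begin{proof}
Cover $S$ by such sets $V$, and choose $\lambda>0$ so that every ball of radius $2\lambda$ lies in one of them. Then the points $x$ for which some $V$ satisfies both (\ref{cyc}) and $B(x,\lambda)\subseteq V$ are dense in $S$. By (A4), choose $\eps$ so that each map $f:S\to S$ which is $\eps$-close to the identity is homotopic to it with tracks of diameter less than $\lambda$. For $x$ and $V$ as above, this is a homotopy of maps $(S,S\setminus V)\to(S,S\setminus x)$. So $f$ induces a nonzero homomorphism, and therefore $x\in f(S)$. As $f(S)$ is closed, $f$ is onto.
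\end{proof}

A space is \textbf{locally homogeneous} if for any points $x,y$ some homeomorphism between open neighbourhoods of them takes $x$ to $y$. The first half of the next proof is a classical argument (see \cite{DW}).

\begin{lem}\label{hom-cyc}
A nonempty finite-dimensional locally homogeneous compact metric space $S$ is locally cyclic.
\end{lem}
\begin{proof}
For closed $F\subseteq S$ write $h(F)=H_*(S,S\setminus F)$. Suppose $h(\{x\})=0$ for all $x$. We show by induction on $\dim F$, starting from $F=\emptyset$, that $h(F)=0$.

Let $0\ne z\in h(F)$. Singular chains have compact supports, so Zorn's lemma gives a minimal closed $F_0\subseteq F$ such that $z$ has nonzero image in $h(F_0)$. This set has at least two points. So it is a union of proper closed subsets $F_1,F_2$ with $\dim(F_1\cap F_2)<\dim F$. Then $h(F_1\cap F_2)=0$, and the Mayer--Vietoris sequence embeds $h(F_0)$ in $h(F_1)\oplus h(F_2)$. This contradicts minimality and completes the induction. Taking $F=S$ gives $H_*(S)=0$, which is absurd.

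Thus $h(\{x\})\ne0$ for some $x$, and by excision for all $x$. By compact supports again, each $x$ satisfies (\ref{cyc}) for some member $V\ni x$ of a fixed countable base. By Baire's theorem there is one $V$ for which (\ref{cyc}) holds on a dense subset of a nonempty open set $V'\subseteq V$. Then every open $W\subseteq V'$ has the property required in the definition, since the homomorphism for $V$ factors through that for $W$. Local homogeneity and excision transfer this property from a small $W$ to a neighbourhood of any given point.
\end{proof}

\section{Computability of co-c.e.\ ANRs}\label{sect-comp}

By a \textbf{test} on a rational polyhedron $P$ we mean a simplicial map $u:P\to K$ from an iterated barycentric subdivision of $P$ to a finite complex. Tests are finite objects, and every map from $P$ to a finite complex is homotopic to a test. The following lemma is a version of the results in \cite{AH2} on computing maps into ANRs. We prove the uniform statement which we need.

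\begin{lem}\label{ext}
Let $Z\subseteq Q$ be semicomputable and let $P$ be a rational polyhedron. The set of pairs $(i,u)$ such that the test $u:P\to K$ extends to a map $P\cup(Z\setminus I_i)\to K$ is c.e.
\end{lem}
\begin{proof}
Realize $K$ in $\mathbb R^m$ with the standard basis vectors as vertices. Let $\kappa=1/(2m)$, and let $N$ be the open $\kappa$-neighbourhood of $K$ in the maximum norm. For $v\in N$ let $\nu(v)$ be the vector $(\max\{v_l-\kappa,0\})_{l\le m}$ divided by the sum of its entries.

Suppose $w\in K$ and $\|v-w\|<\kappa$. Some $w_l$ is at least $1/m$, so the sum is positive. The entries for which $w_l=0$ vanish. Thus $\nu:N\to K$ is a map, and $\nu(v)$ lies in the smallest simplex containing $w$.

We claim that $u$ extends if and only if there is a map $g:Q\to\mathbb R^m$, polynomial in finitely many coordinates with rational coefficients, such that
\[
g(Z\setminus I_i)\subseteq N\quad\text{and}\quad\max_{z\in P}\|g(z)-u(z)\|<\kappa.
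\]
If $u$ extends, the theorems of Tietze and Stone--Weierstrass give $g$. Conversely, given $g$, the map $\nu g$ is defined on $P\cup(Z\setminus I_i)$, and on $P$ it is linearly homotopic in $K$ to $u$. So $u$ extends by (A2). Both displayed conditions are semidecidable, because $Z\setminus I_i$ is semicomputable uniformly in $i$.
\end{proof}

\begin{thm}\label{main}
Let $(X,d,\alpha)$ be a computable metric space. Let $(S,T)$ be a tame ANR pair in $X$ with the $\eps$-surjection property for some $\eps>0$. If $S$ and $T$ are semicomputable, then $S$ is computable. In particular, $S$ is computable if $X$ is locally computable and $S$ and $T$ are co-c.e.
\end{thm}
\begin{proof}
By Theorem~\ref{AH}(1) we may assume $X=Q$. Take $M$ and $\delta$ from Lemma~\ref{cyl}. The set $M$ is semicomputable. We regard $S\setminus T$ as the open subset $\{0\}\times(S\setminus T)$ of $M$; all its points are $\delta$-stable.

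\emph{Finite data.} The space $M$ is compact and locally connected, so it has finitely many isolated points. Each of them is the intersection of $M$ with a closed rational ball, so the rational balls containing it can be listed.

Cover the remaining, compact, part of $M$ by balls $U_1,\dots,U_l$ from Proposition~\ref{local}, with associated sets $P_k\subseteq Z_k$. Each $Z_k$ is semicomputable. Apply the definition of tameness with $\eta$ so small that each of the resulting surfaces $F_1,\dots,F_m$ lies in some $U_k$. Let $G\subseteq S\setminus T$ consist of these surfaces and of the 1-LCC points. Then $G$ is dense in $S$.

For each $k$ let $\mathcal T_k$ consist of the following tests on $P_k$:
\begin{enumerate}[(a)]
\item all essential tests whose target has simply connected components;
\item for each $F_j\subseteq U_k$, one test homotopic to the map given by Proposition~\ref{local}(3).
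\end{enumerate}
Every member of $\mathcal T_k$ is essential. The set $\mathcal T_k$ is c.e., by Proposition~\ref{FV} and because (b) adds only finitely many tests.

\emph{The enumeration.} Write $I_i\prec U_k$ if the radius of $I_i$ plus the distance between the centres is less than the radius of $U_k$. Let $\Omega$ be the set of all $i$ such that either $I_i$ contains an isolated point of $M$, or for some $k$ we have $I_i\prec U_k$ and some $u\in\mathcal T_k$ extends over $Z_k\setminus I_i$. In the second case $P_k\subseteq Z_k\setminus I_i$. So $\Omega$ is c.e.\ by Lemma~\ref{ext}.

If $i\in\Omega$, then $I_i$ meets $M$. Otherwise we would be in the second case with $Z_k\setminus I_i=Z_k$, since $Z_k\cap U_k\subseteq M$. An essential map on $P_k$ would then extend over $Z_k$, contrary to Proposition~\ref{local}(1).

On the other hand, every $x\in G$ lies in balls $I_i$ of arbitrarily small radius with $i\in\Omega$. This is clear if $x$ is isolated. If $x$ is a non-isolated 1-LCC point, choose $k$ with $x\in U_k$ and any $I_i\prec U_k$ containing $x$. Proposition~\ref{local}(2), simplicial approximation and (A2) give a test of type (a) which extends over $Z_k\setminus I_i$. If $x\in F_j\subseteq U_k$, then by Proposition~\ref{local}(3) and (A2) the test of type (b) extends for every such $I_i$.

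As $\pi(M)=S$ and $G$ is dense in $S$, we obtain
\[
I_j\cap S\ne\emptyset\iff\pi(\widehat I_i)\subseteq I_j\text{ for some }i\in\Omega.
\]
The condition on the right is c.e. Hence $S$ is computable.
\end{proof}

\begin{thm}\label{char}
A tame ANR pair has strong computable type if and only if it has the $\eps$-surjection property for some $\eps>0$.
\end{thm}
\begin{proof}
The algorithm above uses only the enumerations of the covers of $S$ and $T$, and finitely many finite objects. So the proof holds relative to every oracle. The converse is Theorem~\ref{AH}(2).
\end{proof}

The pair $(B^n,S^{n-1})$ has the $\eps$-surjection property by the no-retraction theorem, and $S^n$ has it by Lemma~\ref{cyc-surj}. In view of Lemma~\ref{tame}, this recovers both main theorems of \cite{I11}. The theorem also covers the CW pairs of Lemma~\ref{tame}(1), however irregular their attaching maps are. Finally, it has consequences in which tameness is not assumed.

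\begin{cor}\label{cor-prod}
Let $(S,T)$ be any ANR pair with $T$ nowhere dense. If $(S\times S^3,T\times S^3)$ has the $\eps$-surjection property for some $\eps>0$, then $(S,T)$ has strong computable type.
\end{cor}
\begin{proof}
Multiply a semicomputable copy of $(S,T)$ by the standard sphere. The product is semicomputable, and it is tame by Lemma~\ref{tame}(3). So it is computable, and so is its projection. The argument holds relative to every oracle.
\end{proof}

\begin{cor}\label{cor-hom}
Every locally cyclic compact ANR has strong computable type. In particular, so does every finite-dimensional locally homogeneous compact ANR.
\end{cor}
\begin{proof}
Suppose $z\in H_*(S,S\setminus V)$ has nonzero image in $H_*(S,S\setminus x)$. By the K\"unneth theorem, $z\times[S^3]$ has nonzero image in the local homology of $S\times S^3$ at every point $(x,y)$. Hence $S\times S^3$ is locally cyclic if $S$ is. Apply Lemma~\ref{cyc-surj} and Corollary~\ref{cor-prod}, and for the second claim Lemma~\ref{hom-cyc}.
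\end{proof}

The last statement does not depend on the answer to the problem of Bing and Borsuk \cite{BB}, which asks whether such spaces are manifolds.

\section{Two examples}\label{sect-ex}

Both examples use the following observation. Let $K$ be a contractible finite complex of dimension $n\ge2$, and let $D$ be a connected subcomplex containing all its $n$-simplices. Join the boundaries of the $n$-simplices to a base vertex by edge paths and add them. This gives a PL map $\gamma:S^{n-1}\to D^{(n-1)}$ which is null-homotopic in $D$ and represents the cycle $\sum_\tau\partial\tau$. Moreover,
\begin{equation}\label{gamma}
[\gamma]\ne0\text{ in }H_{n-1}(K\setminus x)\text{ whenever $x$ is interior to an $n$-simplex.}
\end{equation}
Indeed, $[\gamma]$ is the image of a generator under the isomorphism $H_n(K,K\setminus x)\to H_{n-1}(K\setminus x)$.

The first example shows that the fundamental group is a real obstacle. As in \cite{AH1}, part of the set is moved when a computation halts. Here, however, the move also changes the topology of the set.

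\begin{thm}\label{ex1}
In some Euclidean space there are a compact AR $S$ and a nowhere dense computable polyhedron $T\subseteq S$ such that
\begin{enumerate}[\rm(1)]
\item every map $S\to S$ which fixes $T$ pointwise is onto;
\item $S$ is semicomputable but not computable.
\end{enumerate}
\end{thm}
\begin{proof}
Gonz\'alez-Acu\~na, Gordon and Simon \cite[Section 3]{GGS} proved that there is a locally flat PL $3$-sphere in $S^5$ whose knot group has unsolvable word problem. Let $D$ be its exterior, triangulated so that a meridian $\mu$ is a subcomplex. Let $K=D\cup\sigma$, where the disk $\sigma$ is the cone over $\mu$. The complex $D$ has the homology of a circle, and $\mu$ normally generates $\pi_1(D)$. So $K$ is simply connected and acyclic, hence contractible.

Realize $K$ in $\mathbb R^m$ with the standard basis vectors as vertices, the apex of $\sigma$ being the last one, $v$. Then the last coordinate vanishes on $D$. Take $\gamma:S^4\to D^{(4)}$ as above. List effectively all edge loops $w_0,w_1,\dots$ in $D$ at the base vertex. The set
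\[
\Lambda=\{n\mid w_n\text{ is null-homotopic in }D\}
\]
is c.e., and its complement is not.

\emph{The blocks.} We use the maximum norm. In $\mathbb R^6$ let $V_1$ be the span of $e_1,e_2$ and $V_2$ the span of $e_1,e_3,\dots,e_6$. Put
\[
E=\{z\in V_1\cup V_2\mid\|z\|\le1\},\qquad L=\{z\in E\mid\|z\|=1\}.
\]
So $E$ is the cone over $L$, and $L$ consists of a circle $L_1$ and a $4$-sphere $L_2$ which meet in $\pm e_1$. Fix a PL map $\kappa:L\to S^1\vee S^4$ which maps $L_1$ to $S^1$ and $L_2$ to $S^4$, both with degree one. Let $\varphi_n=(w_n\vee\gamma)\kappa:L\to D^{(4)}$. All these PL maps are taken to be rational. The set
\[
M_n=\{(ty,(1-t)\varphi_n(y))\mid y\in L,\ 0\le t\le1\}\cup(\{0\}\times K)
\]
is the mapping cylinder of $\varphi_n:L\to K$. It is a compact AR, computable uniformly in $n$.

For $n\notin\Lambda$ put $Y_n=M_n$. Suppose that $n$ enters $\Lambda$ at stage $s$, and put $\theta=2^{-s}$. From a contraction of $w_n$ and a fixed contraction of $\gamma$ we compute an extension $h:E\to D$ of $\varphi_n$. Let $Y_n$ be the graph of the map $E\to\mathbb R^m$ given by
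\[
ty\mapsto\begin{cases}(1-t)\varphi_n(y),&t\ge\theta,\\(1-\theta)h(ty/\theta),&t\le\theta.\end{cases}
\]
This graph lies in the closed $2^{-s}$-neighbourhood of $M_n$, and the last coordinate vanishes on it. In both cases $Y_n$ is a compact AR containing $L\times\{0\}$.

The sets $Y_n$ are uniformly semicomputable. Indeed, an open set contains $Y_n$ if and only if, for some $s$, one of two things happens: $n$ enters $\Lambda$ at stage $s$ and the set contains the graph above, or $n$ has not entered before stage $s$ and the set contains the closed $2^{-s}$-neighbourhood of $M_n$.

\emph{The set $S$.} Let $\rho_n=2^{-n-3}$ and $c_n=4\rho_ne_1$. The sets $E_n=c_n+\rho_nE$ are disjoint, lie in $E\setminus L$ and converge to $0$. Define
\[
S=\Bigl(\bigl(E\setminus\textstyle\bigcup_nE_n\bigr)\times\{0\}\Bigr)\cup\bigcup_n\bigl((c_n,0)+\rho_nY_n\bigr),\qquad T=L\times\{0\}.
\]
We call $(c_n,0)+\rho_nY_n$ the $n$th block. The blocks are uniformly semicomputable and shrink effectively to the origin, so $S$ is compact and semicomputable. The open ball with centre $(c_n,\rho_nv)$ and radius $\rho_n/2$ meets $S$ exactly when $n\notin\Lambda$. This proves (2).

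\emph{$S$ is an AR.} The projection $p:S\to E$ is a homeomorphism over the complement of the points $c_n$. Away from the origin, $S$ is locally homeomorphic to $E$ or to some $M_n$, so it is locally contractible there.

Each block is an AR. Hence there is a map $s_n$ from $E_n$ to the $n$th block with $s_n(z)=(z,0)$ for $z\in c_n+\rho_nL$. For the same reason, the identity of the block is homotopic within the block to $s_np$, keeping these points fixed. Since the blocks converge to the origin, these maps and homotopies extend, by the identity elsewhere, to a map $s:E\to S$ and a homotopy from $\mathrm{id}_S$ to $sp$.

Let $\lambda\in(0,1]$ lie outside all the intervals $[3\rho_n,5\rho_n]$. The homotopy preserves $p^{-1}(\lambda E)$, so the identity of this set factors up to homotopy through the cone $\lambda E$. Thus these sets are contractible. They include $S$, and they form a neighbourhood base at the origin. By (A1), $S$ is an AR.

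\emph{Proof of (1).} Suppose that a map $S\to S$ fixes $T$ and omits a point $x$. As $S$ is contractible, the inclusion $T\to S\setminus x$ is null-homotopic. The omitted points form an open set, so we may assume that $x$ is of one of the following two kinds.

First, suppose that $p(x)$ lies in $V_i$, but neither on the first axis nor in $L$. Compose $p$ with the coordinate projection onto $V_i$. This maps $S\setminus x$ into $V_i\setminus p(x)$, where the sphere $L_i$ is essential, a contradiction.

Second, suppose that $x=(c_n,\rho_nk)$, where $n\notin\Lambda$ and $k$ lies in $\sigma\setminus\mu$ or in the interior of a $5$-simplex. Define $q:S\to K$ by $q(c_n,\rho_nk')=k'$ for $k'\in K$, and by
\[
q(z)=\varphi_n\Bigl(\frac{p(z)-c_n}{\|p(z)-c_n\|}\Bigr)\quad\text{if }p(z)\ne c_n.
\]
On the $n$th block this is the retraction of the mapping cylinder, so $q$ is continuous. It maps $S\setminus x$ into $K\setminus k$, and $q|_T$ is the composite of $\varphi_n$ with a homeomorphism $T\to L$. Hence $\varphi_n$ is null-homotopic in $K\setminus k$. If $k$ is interior to a $5$-simplex, this contradicts (\ref{gamma}). If $k\in\sigma\setminus\mu$, then $K\setminus k$ retracts onto $D$, so $w_n$ contracts in $D$. This contradicts $n\notin\Lambda$.
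\end{proof}

In \cite{AH2}, a compact space is \emph{minimal} for a topological invariant if it satisfies the invariant and no proper compact subspace does. A space homeomorphic to a proper subspace of itself is not minimal for any invariant.

\begin{thm}\label{ex2}
There is a $4$-dimensional compact AR which has strong computable type and is homeomorphic to a proper subspace of itself.
\end{thm}
\begin{proof}
Bing's house is a contractible finite $2$-complex in which every link is a circle, a theta graph or a complete graph on four vertices, up to homeomorphism \cite[Section 1.1]{Ma}. Each of these graphs is a union of circles. Let $K$ be a triangulated product of two copies of Bing's house. Then $K$ is contractible, and taking products of open cones gives the following.
\begin{itemize}
\item[$(*)$] Every point of $K$ has arbitrarily small open neighbourhoods $V$ which are covered by $4$-cells in $\overline V$ whose boundary spheres miss $V$.
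\end{itemize}
If $x\in V$ is interior to a $4$-simplex, then a cell through $x$ contains a neighbourhood of $x$, by invariance of domain. Its fundamental class shows that (\ref{cyc}) holds at $x$.

Fix a $4$-simplex $\sigma$ and a smaller concentric simplex $\sigma'\subseteq\Int\sigma$. Put $K'=K\setminus\Int\sigma'$ and $L=\partial\sigma'$. Both $K'$ and $L$ are simply connected, and $H_*(K',L)\cong H_*(K,\sigma')=0$. By Whitehead's theorem, $L$ is a strong deformation retract of $K'$. Take $\gamma:L\to K^{(3)}$ satisfying (\ref{gamma}).

Take copies $K'_0,K'_1,\dots$ of $K'$. For each $n$, identify every point $y$ of the copy of $L$ in $K'_n$ with the point $\gamma(y)$ of $K'_{n+1}$. This gives a locally finite $4$-dimensional CW complex. Let $S$ be its one-point compactification, and let $S_n$ consist of $\infty$ and the images of the $K'_k$ with $k\ge n$. Then $S_1$ is a proper subspace homeomorphic to $S$.

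The sets $S_n$ form a neighbourhood base at $\infty$. Each $S_n$ strongly deformation retracts onto $S_{n+1}$, by a homotopy which moves points only within the image of $K'_n$. Performing these deformations one after another contracts $S_n$ to $\infty$. So $S$ is contractible and locally contractible, and it is an AR by (A1).

By Corollary~\ref{cor-hom}, it remains to show that $S$ is locally cyclic. Call a point \emph{regular of level $n$} if it comes from a point of $K'_n\setminus L$ interior to a $4$-simplex of $K$. Regular points are dense. Let $\gamma_n$ denote the cycle $\gamma$ in $K'_n$, and regard $\partial\sigma$ as a cycle in $K'_0$. There is a map $q:S\to K$ which collapses $S_1$ to the centre of $\sigma$, is injective elsewhere, and is the identity on $K'_0\setminus\Int\sigma$.

We claim that $[\gamma_0]\ne0$ in $H_3(S\setminus x)$ for each regular point $x$. At level $0$, apply $q$ and (\ref{gamma}). At a higher level, $\gamma_0=\sum_\tau\partial\tau$ is homologous in $S\setminus x$ to $\pm\partial\sigma$, and hence to $\pm\gamma_1$. The image of $K'_0$ does not contain $x$, so $S\setminus x$ retracts onto $S_1\setminus x$. Since $S_1\cong S$, the claim follows by induction on the level.

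At points outside $S_1$, the required neighbourhoods are given by $(*)$. For the points of $S_1$ take $V=q^{-1}(\Int\sigma)$. As $S$ is contractible, $\partial\sigma$ is the boundary of a class $z\in H_4(S,S\setminus V)$. Let $x\in V$ be regular. Then $[\partial\sigma]\ne0$ in $H_3(S\setminus x)$: at level $0$ apply $q$, and at higher levels use the claim. So $z$ has nonzero image in $H_4(S,S\setminus x)$, as required.
\end{proof}

\section{Conclusion}

For tame ANR pairs, the $\eps$-surjection property alone makes semicomputable copies computable, and it describes exactly when this happens relative to all oracles. No triangulation, dimension bound or effective neighbourhood retraction is needed. For general ANR pairs the same statement fails, because whether a piece of the space can be pushed aside may encode the word problem of a group.

These results do not cover the known examples which are not ANRs, such as the Warsaw circle (see \cite{AH2,AH3}), and they leave two questions open. The set in Theorem~\ref{ex1} has dimension $5$, and we do not know whether there is such a set of dimension $2$. Also, the necessity in Theorem~\ref{char} concerns strong computable type. We do not know whether a tame ANR pair with a computable copy can have computable type without having the $\eps$-surjection property for any $\eps>0$.

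\end{document}
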